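\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3.5cm,right=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Tangent cones by bisection]{Lipschitz normal embedding passes to the
tangent cone: a proof by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Fernandes and Sampaio that a
Lipschitz normally embedded set with a unique tangent cone has a Lipschitz
normally embedded tangent cone. The proof takes no limit of paths and
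preserves the constant. We also give a direct proof of their theorem that this
cone is reduced when the set is subanalytic.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a question raised by A.~Pichon and W.~Neumann for complex
singularities: {\it if the inner and outer distances of a germ are equivalent,
must its tangent cone have the same property, and must it be reduced?}

Sets on which the two distances are equivalent are called \emph{Lipschitz
normally embedded}, or LNE (Definition~\ref{def:lne}). Their study in
singularity theory goes back to \cite{BM}. In \cite{FS}, Fernandes and Sampaio
answered both parts of the question positively. They showed that if
$X\subset\R^m$ is LNE with constant $\lambda$ and has a unique tangent cone at
a point, then the cone is LNE with constant $\lambda+1$ (Theorem~2.6 there),
and that the cone is reduced if $X$ is subanalytic (Theorem~3.10 there). Their
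arguments are outlined in the survey \cite{FP}. The most economical version of
the first proof that we have seen is in the recent preprint
\cite[Theorem~2.7]{FS26}. It treats definable sets at infinity and already
keeps the constant $\lambda$. It is modelled on a local statement in a
monograph of the same authors, which we have not consulted.

These proofs obtain a path in the cone as a limit of rescaled paths of $X$. The
paths are confined to a ball, parametrized by arc length and extended to a
common interval. The Arzel\`a--Ascoli theorem then gives a limit, whose length
is controlled by lower semicontinuity.

Our aim is to prove the theorem, in full generality and with constant
$\lambda$, without these steps (Theorem~\ref{thm:lne}). We cut the paths in
half and take a limit of the cutting points only, so that the Bolzano--Weierstrass
theorem in $\R^m$ is all the compactness we need. Building a path from
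midpoints is Menger's classical method \cite{Me}, and it is the usual way to
see that a complete limit of length spaces is a length space
\cite[\S2.4 and \S7.5]{BBI}. Our observation is that here it can be run without
constructing a limit metric, and with no diagonal subsequence, because each
pair of points may use its own sequence of scales. We then deduce reducedness
from the connectedness of an interval (Theorem~\ref{thm:one}). That argument
applies in every tangent direction, and to sets that need not be subanalytic.

The basic facts on subanalytic sets, used only in Section~\ref{sec:red}, can be
found in \cite{BiM,DM}.

\section{Normal embedding of tangent cones}

\subsection{The inner distance}

For $X\subset\R^m$ and $x,y\in X$, the {\bf inner distance} $d_X(x,y)$ is the
infimum of the lengths of the paths in $X$ from $x$ to $y$. We write $B(p,r)$
for the open Euclidean ball with centre $p$ and radius $r$.

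\begin{definition}\label{def:lne}
Let $\lambda\geq1$. The set $X$ is {\bf $\lambda$-LNE} if
$d_X(x,y)\leq\lambda\|x-y\|$ for all $x,y\in X$, and {\bf LNE} if this holds
for some $\lambda$. It is {\bf LNE at $p$} if $X\cap V$ is LNE for some open
set $V\subset\R^m$ containing $p$.
\end{definition}

For $t>0$ we put $X_t=\{x/t;\ x\in X\}$. If $X$ is $\lambda$-LNE, so is $X_t$.

\subsection{Tangent cones}

We translate the base point to the origin. An LNE set with an isolated point is
a single point, for which there is nothing to prove. So, from now on, $0$ is a
non-isolated point of $X$. The following is the definition used in \cite{FS}.

\begin{definition}
Let $S=\{t_j\}$ be a sequence of positive numbers tending to $0$. Denote by
$D^S$ the set of limits $\lim x_j/t_j$, where $x_j\in X$ and $\|x_j\|=t_j$ for
all large $j$. The set $X$ has a {\bf unique tangent cone} at $0$ if $D^S$ does
not depend on $S$. In this case its {\bf tangent cone} is
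$T_0X=\{sv;\ v\in D^S,\ s\geq0\}$.
\end{definition}

We first restate the definition in a familiar form (compare \cite{SS}).

\begin{lemma}\label{lem}
Suppose that $X$ has a unique tangent cone at $0$. Then $T_0X$ is closed, and
for $v\in\R^m$ the following are equivalent:
\[
{\rm(i)}\ v\in T_0X;\qquad
{\rm(ii)}\ \lim_{t\to0^+}\dist(v,X_t)=0;\qquad
{\rm(iii)}\ \liminf_{t\to0^+}\dist(v,X_t)=0.
\]
\end{lemma}

\begin{proof}
The three conditions hold for $v=0$ and are unchanged when $v$ is multiplied by
a positive number, so let $\|v\|=1$. If (i) holds, then $v\in D^S$ for every
$S$, which gives (ii). Clearly (ii) implies (iii). If (iii) holds, then
$x_j/t_j\to v$ for some $x_j\in X\setminus\{0\}$ and $t_j\to0^+$. Then
$x_j\to0$ and $x_j/\|x_j\|\to v$, so $v\in D^S$ for $S=\{\|x_j\|\}$, which is
(i). Finally, (iii) says that
$T_0X=\bigcap_{\delta>0}\overline{\bigcup_{0<t<\delta}X_t}$, a closed set.
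\end{proof}

\begin{theorem}\label{thm:lne}
Let $X\subset\R^m$ be any set with a unique tangent cone at $0$. If $X$ is
$\lambda$-LNE, then $T_0X$ is $\lambda$-LNE.
\end{theorem}

\begin{proof}
For $v,w\in\R^m$ and $L>0$, write $v\sim_L w$ if there are numbers $t_n\to0^+$
and paths $\gamma_n$ in $X_{t_n}$, of length at most $L$, whose initial points
tend to $v$ and whose final points tend to $w$. This relation has two
properties.
\begin{itemize}
\item[(a)] {\it If $v\sim_L w$, then $\|v-w\|\leq L$ and $v,w\in T_0X$.}
The inequality is clear, and both points satisfy (iii).
\item[(b)] {\it If $v\sim_L w$, then $v\sim_{L/2}u$ and $u\sim_{L/2}w$ for some
$u$.} Indeed, cut each $\gamma_n$ into two paths of equal length. The cutting
points form a bounded sequence; let $u$ be the limit of a convergent
subsequence.
\end{itemize}

Now let $v,w\in T_0X$ and $L>\lambda\|v-w\|$. By (ii), there are
$v_n,w_n\in X_{1/n}$ with $v_n\to v$ and $w_n\to w$. For large $n$, their inner
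distance in $X_{1/n}$ is at most $\lambda\|v_n-w_n\|<L$. Hence $v\sim_L w$.

Put $\alpha(0)=v$ and $\alpha(1)=w$. Applying (b) repeatedly, define $\alpha$
at $\frac12$, then at $\frac14$ and $\frac34$, and so on, in such a way that
\[
\alpha\Big(\frac{i}{2^k}\Big)\ \sim_{L/2^k}\ \alpha\Big(\frac{i+1}{2^k}\Big)
\qquad\text{for all } k\geq0 \text{ and } 0\leq i<2^k.
\]
By (a) and the triangle inequality, $\alpha$ is an $L$-Lipschitz map from the
dyadic numbers of $[0,1]$ to the closed set $T_0X$. It therefore extends to an
$L$-Lipschitz path $[0,1]\to T_0X$ from $v$ to $w$. Thus $d_{T_0X}(v,w)\leq L$
for every $L>\lambda\|v-w\|$.
\end{proof}

\begin{remark}
The constant cannot be lowered, since a closed cone is its own tangent cone.
The theorem also applies when $X$ is only LNE at $0$, because the sets $D^S$
depend only on the germ of $X$.
\end{remark}

\section{Reducedness of tangent cones}\label{sec:red}

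We recall the notions of \cite{BFG,FS}. The map $\rho(u,r)=ru$ is a
homeomorphism from $\mathbb{S}^{m-1}\times(0,+\infty)$ onto
$\R^m\setminus\{0\}$. Put
\[
Y=\rho^{-1}(X\setminus\{0\}),\qquad X'=\overline{Y}\subset\R^{m+1},\qquad
\partial X'=X'\cap(\mathbb{S}^{m-1}\times\{0\}).
\]
If $X$ is subanalytic, then so is $Y$. In that case, for $x\in\partial X'$ and
every sufficiently small ball $U$ centred at $x$, the local conic structure
shows that each connected component of $Y\cap U$ has $x$ in its closure, and
that the number of components does not depend on $U$. This number is denoted by
$k_X(x)$.

\begin{definition}\label{def:red}
Let $X$ be subanalytic. A point $x\in\partial X'$ is {\bf simple} if, for some
open neighborhood $U$ of $x$, each component of
$(X'\cap U)\setminus\partial X'$ is a topological manifold of dimension
$\dim X$ whose union with $\partial X'\cap U$ is a topological manifold with
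boundary. The set $X$ has {\bf reduced tangent cone} at $0$ if $k_X(x)=1$ at
every simple point $x$.
\end{definition}

\begin{remark}\label{rem:unique}
It is well known that a subanalytic set has a unique tangent cone; we recall
why. If $v\in D^{S}$ for some $S$, then $(v,0)\in\overline Y$. The Curve
Selection Lemma gives a continuous path $(u(s),r(s))$, $0\leq s\leq1$, which
starts at $(v,0)$ and lies in $Y$ for $s>0$. Given any other sequence
$S'=\{t_j\}$, let $s_j$ be the least $s$ with $r(s)=t_j$. By the intermediate
value theorem, $s_j$ exists for large $j$ and tends to $0$. The points
$t_ju(s_j)\in X$ show that $v\in D^{S'}$.
\end{remark}

As in \cite[Theorem~3.10]{FS}, the next proof rests on the fact that a short
path cannot leave a conical neighborhood. We let the scale vary continuously
instead of comparing two sheets along sequences, and simple points then play no
role.

\begin{theorem}\label{thm:one}
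Let $X\subset\R^m$ be any LNE set with a unique tangent cone at $0$. For every
$x\in\partial X'$ and every open neighborhood $U$ of $x$, exactly one component
of $Y\cap U$ has $x$ in its closure.
\end{theorem}

\begin{proof}
Let $X$ be $\lambda$-LNE, write $x=(v,0)$, and put
$W=\{z\neq0;\ \rho^{-1}(z)\in U\}$. Thus $\rho$ maps $Y\cap U$ homeomorphically
onto $X\cap W$. Since $\rho^{-1}(tu)=(u/\|u\|,t\|u\|)$ tends to $x$ as $u\to v$
and $t\to0^+$, there are $\varepsilon,\delta>0$ such that
$B(tv,3\lambda\varepsilon t)\subset W$ for $0<t<\delta$. As $x\in\overline Y$,
the vector $v$ satisfies (iii) of Lemma~\ref{lem}, hence (ii). So, after
decreasing $\delta$,
\[
A_t:=X\cap B(tv,\varepsilon t)\neq\emptyset\qquad\text{for } 0<t<\delta.
\]

Two points of $A_t$ are joined in $X$ by a path of length less than
$2\lambda\varepsilon t$, and such a path stays in
$B(tv,3\lambda\varepsilon t)$. Hence $A_t$ lies in a single component $K_t$ of
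$X\cap W$. A point of $A_t$ belongs to $A_s$ for all $s$ close to $t$. So $K_t$
is locally constant in $t$, and therefore equal to a fixed component $K$ on the
interval $(0,\delta)$. Finally, if $(u,r)\in Y$, $\|u-v\|<\varepsilon$ and
$r<\delta$, then $ru\in A_r\subset K$. Thus all the points of $Y$ near $x$ lie
in the component $\rho^{-1}(K)$.
\end{proof}

Together, the two theorems give \cite[Corollary~3.11]{FS}.

\begin{corollary}\label{cor}
Let $X\subset\R^m$ be subanalytic and LNE at $0$. Then $T_0X$ is LNE, and
$k_X(x)=1$ for every $x\in\partial X'$. In particular, $X$ has reduced tangent
cone at $0$.
\end{corollary}

\begin{proof}
Choose an open set $V\ni0$ such that $X\cap V$ is LNE. This set has the same
germ as $X$, so it has a unique tangent cone by Remark~\ref{rem:unique}. Apply
Theorems~\ref{thm:lne} and~\ref{thm:one} to it.
\end{proof}

The points that are not simple carry additional information.

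\begin{example}
Let $X\subset\R^3$ be the union of the plane $z=0$ and the arc
$\{(t,0,t^2);\ t\geq0\}$. Its tangent cone is the plane, and $k_X=1$ except at
$x=((1,0,0),0)$. This point is not simple, because the arc gives a component of
dimension one. So the tangent cone is LNE and reduced. However, $k_X(x)=2$, and
Corollary~\ref{cor} shows that $X$ is not LNE at $0$.
\end{example}

Complex analytic germs are subanalytic, so we recover the answer to the
question of Pichon and Neumann given in \cite[Corollary~3.13]{FS}.

\begin{corollary}\label{cor:complex}
If a complex analytic set $X\subset\C^m$ is LNE at $0$, then its tangent cone
at $0$ is LNE and is reduced in the sense of Definition~\ref{def:red}.
\end{corollary}

\begin{remark}
Let $\mathcal{I}^*(X)\subset\mathcal{O}_m$ be the ideal generated by the
initial forms of the holomorphic germs vanishing on $X$. For $X$ of pure
dimension, the generic values of $k_X$ are the multiplicities of the
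irreducible components of the cone defined by $\mathcal{I}^*(X)$ (see
\cite[\S11]{Ch} and \cite[Appendix~E]{GL}). The algebraic meaning of
Corollary~\ref{cor:complex} is therefore that $\mathcal{O}_m/\mathcal{I}^*(X)$
is \emph{generically} reduced. For a hypersurface, this means that the ring is
reduced. The two conditions are identified in \cite[Remark~3.8]{FS}, but in
higher codimension they differ, even for curves with an ordinary singularity
\cite{Or}. The next example shows that the corollary would be false with the
stronger condition.
\end{remark}

\begin{example}
Let
\[
X=\{z=0,\ xy(x-y)=0\}\cup\{(t,-t,t^2);\ t\in\C\}\subset\C^3.
\]
The four branches are smooth and have distinct tangent lines. Hence points
$p,q$ near $0$ on different branches satisfy $\|p-q\|\geq c(\|p\|+\|q\|)$ for a
fixed $c>0$. Joining them through the origin shows that $X$ is LNE at $0$.

Since $z(z+xy)$ vanishes on $X$, we have $z^2\in\mathcal{I}^*(X)$. If $z$
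belonged to $\mathcal{I}^*(X)$, some germ $f=z+Q+\cdots$, with $Q$ a quadratic
form, would vanish on $X$. The form $Q(x,y,0)$ would vanish on three lines,
hence identically. Then $f(t,-t,t^2)=t^2+O(t^3)$, a contradiction. So $z$ is a
nonzero nilpotent element of $\mathcal{O}_3/\mathcal{I}^*(X)$.
\end{example}

To close, we note that subanalyticity was used only for curve selection and for
the definition of $k_X$. Corollary~\ref{cor} therefore holds, with the same
proof, for sets definable in any o-minimal structure on the real field
\cite{DM}.

\end{document}
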